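\documentclass[leqno,11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\RR{\mathbb R}\def\TT{\mathbb T}\def\GG{\mathbb G}
\def\bE{\mathbf E}\def\bP{\mathbf P}\def\bQ{\mathbf Q}\def\bV{\mathbf{Var}}
\def\cF{\mathcal F}\def\lan{\langle}\def\ran{\rangle}
\def\dint{\,\textup{d}}\def\eps{\varepsilon}\def\ph{\varphi}

\begin{document}
\title{\bfseries Face numbers and Gaussian random walks:\\
fluctuations of the convex hull in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The convex hull of an $n$-step Gaussian random walk in $\RR^d$ is studied.
The asymptotic variance and the limit law of each of its face numbers are
determined. The variance has order $\log n$ for $d=2$, order
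$(\log n)^2\log\log n$ for $d=3$ and order $(\log n)^{2d-4}$ for $d\ge4$.
The limit law is normal if and only if $d\le3$.
\end{abstract}

\section{Introduction and results}

Let $n\ge d\ge2$, and let $S_0=0,S_1,\ldots,S_n$ be a random walk with
independent standard Gaussian steps in $\RR^d$. Its convex hull
$$K_n:=[S_0,\ldots,S_n]$$
is almost surely a simplicial polytope. We write $f_k(K_n)$ for the number of
its $k$-dimensional faces.

The study of these numbers began in 1961 with Baxter's formula
$\bE[f_1(K_n)]=2(1+\frac12+\dots+\frac1n)$ for $d=2$, see \cite{Baxter}.
Facets in higher dimensions were counted by Barndorff-Nielsen and Baxter
\cite{BNB}, see also \cite{VZ}. Kabluchko, Vysotsky and Zaporozhets \cite{KVZ}
found all the expectations. Their formula gives
$$
\bE[f_k(K_n)]\sim 2c_{d,k}(\log n)^{d-1},\qquad
c_{d,k}:=\frac{k!}{(d-1)!}\genfrac\{\}{0pt}{}{d}{k+1},
$$
where the braces denote a Stirling number of the second kind. These results are
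combinatorial and hold for every step distribution with a density.

For the concave majorant of a one-dimensional walk even the distribution of the
number of edges is classical, and it is asymptotically normal
\cite{SA,Steele}. Variances and limit laws are also available for the perimeter
and the area of $K_n$ in the plane \cite{SS,WX}, and for the face numbers of
convex hulls of independent points \cite{BV,Reitzner}. For $f_k(K_n)$, however,
the combinatorial method stops at the first moment, and the invariance principle
does not apply. To our knowledge neither the order of the variance nor the limit
law has been found in any dimension $d\ge2$. We determine both.

\begin{theorem}\label{thm:Main}
Let $k\in\{0,\ldots,d-1\}$. There are constants $v_d\in(0,\infty)$ such that, as
$n\to\infty$,
$$
\bV[f_k(K_n)]\sim c_{d,k}^2\times
\begin{cases}
2\log n,& d=2,\\
16(\log n)^2\log\log n,& d=3,\\
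v_d(\log n)^{2d-4},& d\ge4.
\end{cases}
$$
For $d\le3$ the standardized face number converges in distribution to a standard
norm law. For $d\ge4$, jointly for all $k$ and in distribution,
$$
\frac{f_k(K_n)-\bE[f_k(K_n)]}{(\log n)^{d-2}}\longrightarrow c_{d,k}\,\Xi_d\,.
$$
Here $\Xi_d$ has variance $v_d$, and $\bE[e^{-\lambda\Xi_d}]=\infty$ for some
$\lambda>0$. In particular, $\Xi_d$ is not normal.
\end{theorem}

\begin{remark}
\begin{itemize}
\item[(i)] Our argument resembles the one by which B\'ar\'any and Th\"ale
\cite{BT}, building on \cite{BV,Reitzner}, bounded the variance of the intrinsic
volumes of Gaussian polytopes from below. They perturb the sample near an
extreme point, measure the effect by averaging over projections close to a small
cone of directions, and add up these local contributions. In a walk the points
are not independent, and we perturb by \emph{inserting a short excursion} at an
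extreme point. The local effects then add up to the variance exactly.
\item[(ii)] The three regimes parallel those for iteration stable tessellations
of dimension $d-1$, studied by Schreiber and Th\"ale \cite{ST} and, on the
sphere, by Hug and Th\"ale \cite{HT}. We use none of their results, but the
decomposition \eqref{eq:Dec} is modelled on their martingales. The identity
\eqref{eq:IBP} is of size-bias type, compare \cite{GR}.
\end{itemize}
\end{remark}

In the plane the limit theorem extends to other walks. For $d\ge3$ we treat
Gaussian steps only.

\begin{corollary}\label{cor:Plane}
Let $N_n$ be the number of vertices of the convex hull of a planar random walk
whose steps are centred, have a density and have a finite exponential moment.
Then $(N_n-2\log n)/\sqrt{2\log n}$ converges in distribution to a standard
normal law.
\end{corollary}

Section \ref{sec:Prep} constructs the insertion and shows that its effect is
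local. The theorem and its corollary are proved in Section \ref{sec:Proof}.

\section{Preparations}\label{sec:Prep}

\subsection{Notation}

Put $m:=d-1$. After rescaling, $K_n=[B_t:t\in\TT]$, where $B$ is a Brownian
motion and $\TT:=\{0,\frac1n,\ldots,1\}$. A time $t\in\TT$ at which
$\lan u,B_t\ran$ is largest is a \emph{maximizer} for the unit vector $u$. If it
is unique we call it $\tau(u)$.

Let $\cF_j$ be the set of $j$-faces, $0\le j\le m$. A face $F\in\cF_j$ has vertex
times $t_0<\dots<t_j$, \emph{gaps} $g_i:=n(t_i-t_{i-1})$ and \emph{chords}
$x_i:=B_{t_i}-B_{t_{i-1}}$. We put $e_i:=x_i/\sqrt{t_i-t_{i-1}}$ and write
$\hat t$ for a vertex time nearest to $t$. A \emph{pair} $(F,u)$ consists of a
face and an outer unit normal of $K_n$ at that face. The measure $\mu_j$ on pairs
with $F\in\cF_j$ is, for each $F$, the restriction of the uniform distribution on
the unit sphere orthogonal to the chords. Thus the mass of $F$ is its external
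angle $\gamma(F)$. Let $\nu$ be the Haar probability measure on the Grassmannian
$\GG(d,j+1)$. A $\nu$-random subspace meets the orthogonal complement of the
chords in a uniform line, so that, for any function $\omega$,
\begin{equation}\label{eq:Kubota}
\sum_{F\in\cF_j}\gamma(F)\omega(F)=\frac12\int
\sum_{F\in\cF_j:\ F|L\text{ is a facet of }K_n|L}\omega(F)\ \nu(\textup dL)\,.
\end{equation}

Let $H_g:=\sum_{i\le g}1/i$ and $T:=H_n$. The points of $[T-H_g,T-H_{g-1})$ are
the \emph{scales} of the gap $g$. Each $s\in[0,T)$ is a scale of exactly one gap
$g(s)$, and $e^{-s}/2\le g(s)/n\le e^{1-s}$. Let $w_s(g)$ be the proportion of
the scales of $g$ that lie below $s$, and $w_s(F):=\prod_iw_s(g_i)$. Then
$\sum_gw_s(g)/g=s$.

Most estimates refer to a sufficiently large \emph{level} $a$. With
$\beta:=1/100$ and $\eps:=\beta/(4d)$ we set
$$
\rho:=\exp(-(\log a)^{3/2}),\qquad \eta:=\rho^{100}e^{-a},\qquad
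\ph:=a^{\eps-1}.
$$
An \emph{$a$-face} is a face all of whose gaps are at least $ne^{-a}$, and
$M_j(a)$ is the $\mu_j$-measure of the corresponding \emph{$a$-pairs}. A quantity
is \emph{negligible} if it is $O(a^{-p})$ for every $p$, uniformly in $n$. Every
positive power of $\rho$ is negligible. The letters $c,C$ stand for positive
constants depending only on $d$.

\subsection{A pathwise construction}

Fix $\mathbf g=(g_1,\ldots,g_j)$ with $g_1+\dots+g_j\le n$. Take independent
walks with $g_1,\ldots,g_j$ steps, distributed like pieces of $B$, and choose a
unit vector $u$ uniformly among those orthogonal to their total displacements.
For each piece, exactly one cyclic shift of its steps keeps it in the half-space
$\{\lan u,\cdot\ran\le0\}$. Call the shifted piece an \emph{excursion}. Take an
independent \emph{base} walk with $n-\sum g_i$ steps, and insert the steps of the
$j$ excursions, in order, at its maximizer for $u$. This produces a walk
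$B^{\mathbf g}$ with a distinguished pair $(F^{\mathbf g},u)$. The next lemma is
the argument of \cite{BNB,Baxter,VZ}, applied to a function of the whole path.

\begin{lemma}\label{lem:Palm}
For every measurable $\Phi\ge0$,
$$
\bE\int\Phi(B,F,u)\dint\mu_j=\sum_{g_1+\dots+g_j\le n}
\frac{\bE[\Phi(B^{\mathbf g},F^{\mathbf g},u)]}{g_1\cdots g_j}\,.
$$
\end{lemma}
\begin{proof}
Fix $t_0<\dots<t_j$ and choose $u$ uniformly orthogonal to the chords. These data
form a pair precisely if the $j$ pieces between the vertices stay in the
half-space and the walk made of all other steps has its maximizer at $t_0$. Cyclic
shifts preserve the chords and the joint law of the steps and $u$. Hence the first
condition gives the factor $1/(g_1\cdots g_j)$ and turns the pieces into
excursions. Summation over $t_0$ removes the second condition.
\end{proof}

For a pair $(F,u)$, call $t\ne\hat t$ \emph{$\delta$-shallow} if its depth
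$\lan u,B_{\hat t}-B_t\ran$ is at most $\delta|t-\hat t|^{1/2}$. A dyadic range
$[2^l,2^{l+1})$ is $\delta$-shallow if it contains $n|t-\hat t|$ for such a $t$.

\begin{lemma}\label{lem:Shallow}
The distinguished pair of $B^{\mathbf g}$ has the following properties, uniformly
in $\mathbf g$ and $n$.
\begin{itemize}
\item[(i)] A given range is $\delta$-shallow with probability at most $C\delta$.
\item[(ii)] If $j=0$, the probability that at least $6(q+1)$ out of $A$ given
ranges are $\delta$-shallow is at most $2(CA\delta)^q$.
\item[(iii)] Outside an event of probability $C\exp(-a^\eps)$, every maximizer
$t$ with $|t-\hat t|\ge\eta$, for a direction at angle $\alpha\le1/2$ from $u$,
is $2\alpha a^\eps$-shallow.
\end{itemize}
\end{lemma}
\begin{proof}
Given the maximizer of the base, the depths on either side of it, multiplied by
$\sqrt n$, form a one-dimensional Gaussian walk conditioned to be positive for
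all its $N$ steps. Recall that the unconditioned walk started at $y\ge0$ is
positive for $N$ steps with probability between $c/\sqrt{N+1}$ and
$C(1+y)/\sqrt{N+1}$. For $z\le1$, a step from $y\ge0$ lands in $(0,z]$ with at
most $Cz$ times the probability of landing in $(0,1]$. Moreover, the expected
number of visits to $(0,1]$ before the walk turns negative is bounded. So, for
all $z>0$ and $y\ge0$, the walk reaches $(0,z]$ before turning negative, and then
survives $N'$ more steps, with probability at most $Cz/\sqrt{N'}$.

Let $l_1<\dots<l_q$ differ by at least $3$, with $2^{l_q+3}\le N$, and write
$2^{l_{q+1}}:=N$. By the Markov property at the times $2^{l_i}-1$, the walk
survives and these ranges are shallow with probability at most
$$
C2^{-l_1/2}\prod_{i=1}^qC\delta\,2^{(l_i-l_{i+1})/2}
\le(C\delta)^q/\sqrt N\,.
$$
Any $6(q+1)$ shallow ranges include $q$ of this kind on one side, which gives
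(ii). It also gives (i) for the base, unless $2^l\le N<2^{l+3}$. In that case the
minimum over $[2^l,N]$ has to lie in $(0,C\delta\sqrt N]$. Given the first
$\lfloor2^{l-1}\rfloor$ steps, this minimum has a density bounded by $C/\sqrt N$,
and (i) follows again.

Given $u$ and the chords, the $u$-component of an unshifted piece with $g$ steps
is a Gaussian bridge, which we regard as cyclic. There is a bounded family of arcs
with at most $3g/4$ steps such that any two times, with the shorter arc between
them, lie in one member. On each member the steps have density at most $2$ with
respect to independent steps. Hence (i) for excursions follows from (i) for
walks.

Finally, the components orthogonal to $u$ of the base and of the bridges are
independent of the maximizer and of the cyclic shifts, and the $e_i$ are standard
Gaussian. Apply the Gaussian maximal inequality in each of the at most $Ca$
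relevant ranges. Outside an event as in (iii), the component of $B_t-B_{\hat t}$
orthogonal to $u$ then has length at most $a^\eps|t-\hat t|^{1/2}$. The depth of a
maximizer is at most $\tan\alpha$ times this length.
\end{proof}

Directions which are not very close have distant maximizers.

\begin{lemma}\label{lem:Wedge}
If $a\le T+3$ and the angle between $u$ and $v$ is at least $\ph$, then
$$\bP(|\tau(u)-\tau(v)|\le e^{-a/2})\le C\exp(-ca^\eps).$$
\end{lemma}
\begin{proof}
Let $N:=\lceil e^{a/2}\rceil\le n$. Outside an event of probability $Ce^{-ca^2}$
the Brownian motion oscillates by at most $a/\sqrt N$ on every interval of length
$1/N$. The event in question then provides an $l\in\{0,\ldots,N\}$ such that
$\lan u,B_t-B_{l/N}\ran$ and $\lan v,B_t-B_{l/N}\ran$ are at most $Ca/\sqrt N$ on
all of $[0,1]$. By Slepian's inequality we may assume that the angle equals
$\ph$. Then two independent planar Brownian motions, started within $Ca/\sqrt N$
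of the apex, have to stay in a wedge of opening $\pi-\ph$.

Put $\kappa:=\pi/(\pi-\ph)$. Use the conformal map $z\mapsto z^\kappa$, and
distinguish whether or not distance $\sqrt t/a$ from the apex is reached. This
bounds the probability of survival up to time $t\le1$ by
$Ca^4(Nt)^{-\kappa/2}+Ce^{-ca^2}$. The total is therefore at most
$$
Ca^8\sum_{l=0}^N\big((l+1)(N-l+1)\big)^{-\kappa/2}
\le Ca^8N^{-(\kappa-1)/2}\le C\exp(-ca^\eps).\qedhere
$$
\end{proof}

\begin{lemma}\label{lem:Graph}
Let $P$ be a polytope, let $p_0,\ldots,p_j$ be affinely independent, and let
$\pi_E$ be the orthogonal projection onto the span $E$ of their differences.
Suppose that $\max_i|\lan y,p_i-p_{i-1}\ran|\ge2\zeta\|y\|/\theta$ for $y\in E$,
where $\theta\le1/10$. Let $\Gamma$ consist of the unit vectors whose supporting
hyperplane touches $P$ within distance $\zeta$ of each $p_i$. Then
$$
\|\pi_Eu\|\le\theta\quad\text{and}\quad\|\pi_E(u-v)\|\le\theta\|u-v\|
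\qquad(u,v\in\Gamma).
$$
Thus $\Gamma$ is a $C\theta$-Lipschitz graph over a part of the unit sphere of
$E^\perp$.
\end{lemma}
\begin{proof}
Let $p_i^u,p_i^v$ be touching points near $p_i$. The difference of the support
function at $u$ and at $v$ lies between $\lan u-v,p_i^v\ran$ and
$\lan u-v,p_i^u\ran$. As this holds for every $i$, we get
$|\lan u-v,p_i-p_{i-1}\ran|\le2\zeta\|u-v\|$. Clearly also
$|\lan u,p_i-p_{i-1}\ran|\le2\zeta$.
\end{proof}

An $a$-pair is \emph{regular} if
\begin{itemize}
\item[(R1)] the smallest singular value of $(e_1,\ldots,e_j)$ is at least $\rho$;
\item[(R2)] no $t$ with $|t-\hat t|\ge\eta$ is $\rho$-shallow;
\item[(R3)] $t_j\le1-\rho$, a condition imposed only if $a\le T+3$.
\end{itemize}
For the vertices of such a face and $\zeta\le Ca\sqrt\eta$, Lemma
\ref{lem:Graph} applies with $\theta=\rho^{40}$. We call the walk \emph{good} if
it has the four properties in the next lemma.

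\begin{lemma}\label{lem:Good}
Outside an event of negligible probability the following hold for all $j$.
\begin{itemize}
\item[(G1)] $\|B_t-B_{t'}\|\le a\max(|t-t'|,\eta)^{1/2}$ for all $t,t'\in\TT$.
\item[(G2)] The irregular $a$-pairs have $\mu_j$-measure at most $\rho^{1/8}$.
The same bound holds for the $\nu$-average of the number of irregular $a$-facets
of the projected walks $B|L$.
\item[(G3)] $M_j(a)\le a^{j+\beta}$, and the regular pairs with normal in any cap
of radius $2\ph$ have $\mu_j$-measure at most $a^{j-m+\beta}$.
\item[(G4)] If $a\le T+3$ and two regular pairs, of any dimensions, have vertex
times at distance at most $e^{-2a/3}$, then their normals make an angle of at
most $2\ph$.
\end{itemize}
Moreover, $\|M_j(a)\|_{L^p}=O(a^{j+\beta})$ for every $p<\infty$, uniformly in
$n$.
\end{lemma}
\begin{proof}
(G1) is the Gaussian tail bound. For (G2) we use Lemma \ref{lem:Palm}, in which
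the $a$-pairs have total weight at most $Ca^j$. Conditions (R1) and (R2) fail
with probability at most $Ca\rho$. Bases with at most $\sqrt\rho\,n$ steps have
weight at most $Ca^j\sqrt\rho$, and for longer bases (R3) fails with probability
at most $C\rho^{1/4}$ by the arcsine law. The walks $B|L$ are again Gaussian, so
Markov's inequality gives (G2).

Let $(F,u)$ be regular. By (R2) and (G1),
\begin{equation}\label{eq:Near}
\|v-u\|\le\rho^2\quad\Longrightarrow\quad
|t-\hat t|<\eta\ \text{ for every maximizer $t$ for $v$}.
\end{equation}
Fix a $\rho^{10}$-net of the sphere with at most $C\rho^{-10m}$ points. Given
$i$, (R1) provides $y$ with $\|y\|\le C/\rho$ such that $\lan y,e_l\ran$ equals
$1$ for $l\le i$ and $-1$ for $l>i$. Let $v$ be a net point nearest to the
direction of $u+\rho^4y$. In direction $v$ the $i$th vertex exceeds all others by
at least $\rho^4e^{-a/2}/2$, which is more than $2a\sqrt\eta$. So every vertex
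time of $F$ is within $\eta$ of $\tau(v)$ for a net point $v$ with
$\|v-u\|\le\rho^2$. Now (G4) follows from Lemma \ref{lem:Wedge} and a union bound
over pairs of net points.

For (G3), put $\ph_0:=a^{-1-2\eps}$ and $q:=\lceil(\log a)^{3/4}\rceil$. Apply
Lemma \ref{lem:Shallow} at all net points, with $\delta=8a^{-1-\eps}$. Outside a
negligible event each of them satisfies (iii) and has at most $q$ shallow ranges
meeting $[n\eta,n]$. Fix a cap of radius $\ph_0$. Let $\mathcal T$ be a maximal
$\eta$-separated set of times $\tau(v)$, where $v$ runs over the net points of
the doubled cap. The distances from each element of $\mathcal T$ to the others
fall into at most $q$ ranges.

This implies $|\mathcal T|\le4^q=a^{o(1)}$ by induction on $q$. Indeed, cut the
interval spanned by $\mathcal T$ into four equal parts. When only its own part is
retained, each element loses its largest range.

Label each regular pair with normal in the cap by $j+1$ elements of $\mathcal T$
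within $2\eta$ of its vertex times. By Lemma \ref{lem:Graph}, the pairs with a
given label have measure at most $C\ph_0^{m-j}$. Summing over labels and over a
covering by such caps gives (G3). Finally, $M_j$ is increasing, so
$\bP(M_j(a)>b^{j+\beta})=O(b^{-p})$ for $b\ge a$ and every $p$. This bounds the
moments.
\end{proof}

On (G1), \eqref{eq:Near} and Lemma \ref{lem:Graph} with $j=m$ also show that
\begin{equation}\label{eq:Sep}
\text{distinct regular facets have normals at distance at least }\rho^2.
\end{equation}

\subsection{The effect of an insertion}

Let $B'$ be a second path in general position, indexed by a finite set of times.
A \emph{correspondence} $t\sim t'$ relates every time of either path to at least
one time of the other. For a regular facet $F$ of $B$, let $\eta_i\ge\eta$ be
$\rho^{100}$ times the distance from $t_i$ to the nearest other vertex time, and
let $I_i:=\{t\in\TT:|t-t_i|\le\eta_i\}$.

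\begin{lemma}\label{lem:Stable}
Let $B$ satisfy (G1). Suppose that, for all $i$, $t\in I_i$, $t\sim t'$ and
$z\sim z'$,
\begin{equation}\label{eq:Dist}
\|(B'_{z'}-B'_{t'})-(B_z-B_t)\|+|(z'-t')-(z-t)|^{1/2}
\le\rho^{10}\max(|z-t|,\eta_i)^{1/2}.
\end{equation}
Then the hull of $B'$ has a facet, the \emph{partner} of $F$, whose $i$th vertex
time corresponds to a time in $I_i$ and whose normal is within $\rho^7$ of that
of $F$. Distinct facets have distinct partners.
\end{lemma}
\begin{proof}
Let $u$ be the normal of $F$. For $y\perp u$ with $\|y\|\le\rho^8$, let $h_i(y)$
be the maximum of $\lan u+y,B'\ran$ over the times corresponding to $I_i$. By
\eqref{eq:Dist} and (G1),
$$
\frac{h_i(y)-h_{i-1}(y)}{\sqrt{t_i-t_{i-1}}}=\lan y,e_i\ran+O(\rho^{10}).
$$
By (R1) and Brouwer's theorem, all $h_i(y)$ agree for some such $y$. Let
$z\sim z'$, where $z$ lies in no $I_i$, and let $\hat z\sim t'$. Then (R2) gives
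$$
\lan u+y,B'_{z'}-B'_{t'}\ran\le(-\rho+a\rho^8+2\rho^{10})|z-\hat z|^{1/2}<0.
$$
So $u+y$ is normal to the required facet. The last claim follows from
\eqref{eq:Sep}.
\end{proof}

We now define the perturbation. For $1\le j\le m$ and $s\in[0,T)$, let $\bQ_s$ be
the following measure, of mass at most $js^{j-1}$. Choose
$\mathbf g=(g_1,\ldots,g_{j-1})$ with weight $\prod w_s(g_i)/g_i$, and let
$B=B^{\mathbf g}$, with distinguished pair $(F,u)$. Choose one of the $j$ vertex
times $t_*$ of $F$, with counting measure. Build $B'$, with distinguished pair
$(F',u)$, from the same excursions, one further excursion of $g(s)$ steps in the
chosen position, and the same base without its last $g(s)$ steps. The same $u$
may be used, since by rotation invariance forgetting one chord leaves $u$ uniform
among the directions orthogonal to the others. If the base is too short,
functions of $B'$ are read as $0$. For $j=1$, the measure $\bQ_s$ is a
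probability and $B$ is an ordinary walk.

A face of $B$ or $B'$ is \emph{affected} if two of its vertex times lie within
$$R:=\rho^{-200}g(s)/n$$
of $t_*$. A \emph{weight} is a function $\omega$ of the gaps and chords of
$j'$-faces, $j'\ge1$, with values in $[0,C]$ and supported on $a$-faces. It is
\emph{admissible} if, whenever (R1) holds, it changes by at most $C\rho$ when
each $g_i$ changes by at most $\rho^9g_i$ and each $x_i$ by at most
$\rho^9\sqrt{g_i/n}$. Put $Y:=\sum_{F\in\cF_{j'}}\gamma(F)\omega(F)$. Let
$Y_\lambda$ be the same sum over the faces that do not have two vertex times
within $\lambda R$ of $t_*$.

\begin{lemma}\label{lem:Local}
Let $a\le T+3$ and $\bQ:=\int\bQ_s\dint s$, where $s<T$ ranges over
$[3a/4,a-1]$. Outside a set of negligible $\bQ$-mass, both walks are good, both
distinguished pairs are regular, and all regular affected pairs have normals
within angle $2\ph$ of $u$. Moreover, for every admissible weight,
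\begin{equation}\label{eq:Match}
Y_1(B)\le Y_{1/2}(B')+\rho^{1/10},\qquad Y_1(B')\le Y_{1/2}(B)+\rho^{1/10},
\end{equation}
and consequently $|Y(B')-Y(B)|\le Ca^{j'-m+\beta}$.
\end{lemma}
\begin{proof}
The two marginals of $\bQ$ are at most $Ca$ times the measures of Lemma
\ref{lem:Palm}, restricted to $a$-pairs. Hence the first assertions follow from
Lemma \ref{lem:Good} and the Cauchy--Schwarz inequality. By (R3), shortening the
base does not move its maximizer. So $B'$ arises from $B$ by inserting an
excursion of duration $\delta:=g(s)/n$ at $t_*$ and cutting off the end.

Put $t\sim t$ for $t\le t_*$ and $t\sim\min(t+\delta,1)$ for $t\ge t_*$, and
relate $t_*$ to the whole excursion. By (G1), the left side of \eqref{eq:Dist} is
always at most $Ca\sqrt\delta$. Consider an unaffected regular facet of a
projection $B|L$. Then \eqref{eq:Dist} holds if
$\max(|z-t|,\eta_i)\ge\rho^{100}R/8$. Otherwise $t_i$ has another vertex time
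within $R/8$, so $|t_i-t_*|\ge R/2$. In this case $z$ and $t$ lie on the same
side of the insertion and, by (R3), away from the end, and the left side of
\eqref{eq:Dist} vanishes.

Thus the facet has a partner. The partner is counted in $Y_{1/2}(B')$, and its
weight differs by at most $C\rho$. Now \eqref{eq:Kubota}, (G2) and (G3) give the
first inequality in \eqref{eq:Match}. The second is obtained by exchanging the
walks, and (G3) bounds the affected faces.
\end{proof}

All functionals below have moments of polynomial size in $a$, also under the
marginals of $\bQ$, by Lemmas \ref{lem:Palm} and \ref{lem:Good}. Sets of
negligible mass therefore contribute negligibly to their integrals.

\section{Proof of Theorem \ref{thm:Main}}\label{sec:ProofMain}\label{sec:Proof}

\subsection{Decomposition by scales}

Let $\xi(F)$ be the sum of the internal angles of the simplex $F$ at its
$k$-faces. McMullen's angle-sum relations \cite{McM} give
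\begin{equation}\label{eq:McM}
f_k(K_n)=2\sum_{j=m,m-2,\ldots}\ \sum_{F\in\cF_j}\gamma(F)\xi(F).
\end{equation}
The $m!$ simplices obtained by ordering $m$ independent chords in all ways
generate, by lattice translations, the Freudenthal triangulation of their span.
Its $k$-faces fall into $k!\genfrac\{\}{0pt}{}{m+1}{k+1}$ translation classes,
and the angles around each face add up to $1$. Hence the average of $\xi$ over
the orderings is $c_{d,k}$.

For a $j$-face $F$, add $m-j$ independent Gaussian chords in uniformly random
positions. Their covariances are $g(s_i)/n$ times the identity, with the $s_i$
independent and uniform on $(s,T)$. Let $\xi_j(s;F)$ be the expectation of $\xi$
for the resulting simplex. For a $(j-1)$-face let $\bar\xi_j(s;F)$ be the same
expectation with one $s_i$ fixed at $s$. By exchangeability,
$\xi_0=\xi_1=c_{d,k}$. Put
$$
D_j(s):=\sum_{F\in\cF_j}\gamma(F)\,\partial_sw_s(F)\,\xi_j(s;F)
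-j\sum_{F\in\cF_{j-1}}\gamma(F)\,w_s(F)\,\bar\xi_j(s;F)
$$
and $X_j[h]:=\int_0^Th(s)D_j(s)\dint s$. The function
$$
s\mapsto\sum_{j=0}^m\binom mj(T-s)^{m-j}
\sum_{F\in\cF_j}\gamma(F)w_s(F)\xi_j(s;F)
$$
has derivative $\sum_{j\ge1}\binom mj(T-s)^{m-j}D_j(s)$. Comparing its values at
$0$ and $T$ gives
\begin{equation}\label{eq:Dec}
\sum_{F\in\cF_m}\gamma(F)\xi(F)=c_{d,k}T^m
+\sum_{j=1}^m\binom mjT^{m-j}X_j[(1-s/T)^{m-j}].
\end{equation}

For a function $W$ of the walk, Lemma \ref{lem:Palm} yields the basic identity
\begin{equation}\label{eq:IBP}
\bE[W D_j(s)]=\int\xi_j(s;F')\,\big(W(B')-W(B)\big)\dint\bQ_s.
\end{equation}
For the second term we used that $\xi_j$ is rotation invariant and that the
rotations fixing the chords of $F$ act transitively on the possible $u$. Thus the
conditional mean of $\xi_j(s;F')$ given $(B,F,u)$, with $t_*$ averaged, is
$\bar\xi_j(s;F)$.

Call $h:[0,T]\to[0,2]$ a \emph{profile} if its Lipschitz constant is at most $C$.
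If it is supported in $[0,a-1]$, then
$$
\int h\,\partial_sw_s(F)\,\xi_j(s;F)\dint s\qquad\text{and}\qquad
\frac1{1+\int h}\int h\,w_s(F)\,\bar\xi_j(s;F)\dint s
$$
are admissible weights. Indeed, a permitted change leaves gaps below $\rho^{-9}$
untouched and moves the scales of the others by $O(\rho^9)$. By (R1) it acts on
the chords as a linear map within $C\rho^8$ of the identity. Such a map changes
Gaussian laws in total variation, and hence also solid angles, by $O(\rho^8)$.
The second sum in $D_1$ is constant. So Lemma \ref{lem:Local} shows that, outside
negligible mass,
\begin{equation}\label{eq:Crude}
|X_j[h](B')-X_j[h](B)|\le Ca^{j-m+\beta}.
\end{equation}

\begin{lemma}\label{lem:L2}
For every profile $h$,
$$\bE[X_j[h]^2]\le C\sum_l(l+1)^{2j-m-1+\beta},$$
where the sum runs over the integers $l\ge0$ within distance $1$ of the support
of $h$.
\end{lemma}
\begin{proof}
With $\chi_l(s):=(1-|s-l|)_+$ we have
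$$
X_j[h]^2=\sum_lX_j[h\chi_l]\;X_j\Big[h\Big(\chi_l+2\sum_{i<l}\chi_i\Big)\Big].
$$
For large $l$ apply \eqref{eq:IBP}, with the second factor as $W$, and
\eqref{eq:Crude} at level $l+2$. The remaining terms are bounded by Lemma
\ref{lem:Good}.
\end{proof}

From now on we divide $D_1$ and $X_1$ by the constant $c_{d,k}$, so that they do
not depend on $k$.

\subsection{Dimensions $d\ge4$}

Let $m\ge3$ and $h(s):=(1-s/T)^{m-1}$. By Lemma \ref{lem:L2}, the terms with
$j\ge2$ in \eqref{eq:Dec} have $L^2$-norm $O(T^{m-2}+T^{m/2+\beta})$. The terms
with $j<m$ in \eqref{eq:McM} have $L^2$-norm $O(T^{m-2+\beta})$. Hence, in $L^2$,
\begin{equation}\label{eq:High}
T^{1-m}\big(f_k(K_n)-2c_{d,k}T^m\big)-2m\,c_{d,k}X_1[h]\longrightarrow0.
\end{equation}

Use the same Brownian motion for all $n$, and put
$h_A(s):=\min(1,(A-s)_+)$. For fixed $A$, the variables $X_1[hh_A]$ form a Cauchy
sequence in probability. To see this, fix a large level $a>A+1$ and relate times
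of two grids if they differ by at most $1/\min(n,n')$. By continuity of $B$,
\eqref{eq:Dist} holds in both directions once $n$ and $n'$ are large. The weight
of an edge of duration $t$ tends uniformly to $h_A(\log(1/t))$. So Lemma
\ref{lem:Stable}, \eqref{eq:Kubota} and Lemma \ref{lem:Good} show that the two
values differ by at most $\rho^{1/10}+o(1)$, outside an event whose probability
is negligible up to $o(1)$. Now let $a\to\infty$.

The fourth moments are bounded, so $X_1[hh_A]$ converges in $L^2$. Lemma
\ref{lem:L2} gives $\bE[X_1[h(1-h_A)]^2]\le CA^{2-m+\beta}$. Therefore $X_1[h]$
converges in $L^2$ to a random variable $\Xi$, which is centred by
\eqref{eq:IBP}. With $\Xi_d:=2m\Xi$, the theorem for $d\ge4$ follows from
\eqref{eq:High} and the next lemma, which in particular shows that $\Xi$ is not
constant.

\begin{lemma}
There is $\lambda>0$ with $\bE[e^{-\lambda\Xi}]=\infty$.
\end{lemma}
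\begin{proof}
We force the hull to resemble a cross-polytope on many scales. Let $N$ be large
and $n$ much larger; all times are rounded to $\TT$. Divide $[0,1]$ into $2d$
equal intervals, one for each signed coordinate vector $e$, and call their
midpoints \emph{tips}. Cut each half of an interval into $N+1$ pieces. Piece
$l\le N$ contains the times at distance between $2^{-l}/(4d)$ and $2^{1-l}/(4d)$
from the tip, and piece $N+1$ is the rest.

On piece $l$, compare the increments of $B$ with the linear path of total
displacement $2^{-l/2}e$ before the tip and $-2^{-l/2}e$ after it. If $\Delta$ is
their uniform distance, put $\psi:=(1-2^{l/2}\Delta/\iota)_+$, with a small
constant $\iota=\iota(d)$. These variables are independent, and $\bE[\psi]\ge c$
by scaling. Thus $W:=\prod\psi/\bE[\psi]$ satisfies $\bE[W]=1$ and $W\le e^{CN}$.

Suppose $W>0$, and let $\sigma:=\sum_{l=1}^{N+1}2^{-l/2}$. At the tips the walk
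is within $C\iota$ of the points $\sigma e$, and on the interval belonging to $e$
it is within $C\iota$ of the segment $[0,\sigma e]$. On piece $l\le N$ its
position relative to the tip is $-ye+O(\iota2^{-l/2})$ with $y\ge2^{-(l+1)/2}$.
Such a time is not a maximizer for any $v$. It is beaten by its own tip if
$\lan v,e\ran\ge1/(2\sqrt d)$, and by another tip otherwise. So all vertices lie
in the $2d$ windows formed by the pieces $N+1$, whose images have diameter at
most $C2^{-N/2}$.

By Lemma \ref{lem:Graph}, edges between different windows have total external
angle at most $C$. An edge inside a window is also an edge of the hull of that
window, with an external angle at least as large. Under $W\dint\bP$ the steps in
a window have a bounded density with respect to $\bP$. With
$s_1:=N\log2+4\log N$, Lemma \ref{lem:Palm} applied to the windows gives
$$
\bE\Big[W\sum_{F\in\cF_1}\gamma(F)w_{s_1}(F)\Big]\le C\log N.
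$$

For $s\ge s_1$, the uniform distance between $B$ and $B'$ is at most
$Cse^{-s/2}$, outside $\bQ_s$-probability $Ce^{-cs^2}$. Each $\psi$ then changes
by at most $\delta_l:=C2^{l/2}se^{-s/2}$, and $\prod\psi$ changes by at most
$\prod(\psi+\delta_l)-\prod\psi$. By independence and \eqref{eq:IBP},
$$|\bE[WD_1(s)]|\le C2^{N/2}se^{-s/2}+e^{CN-cs^2}.$$
The integral of this over $s\ge s_1$ is bounded. Altogether
$\bE[WX_1[h]]\le C\log N-\int_0^{s_1}h$. Thus $\bE[W\Xi]\le-N/2$ for large $N$
and $n$, and Jensen's inequality gives
$\bE[e^{-\lambda\Xi}]\ge e^{-CN}e^{\lambda N/2}$. Take $\lambda>2C$ and let
$N\to\infty$.
\end{proof}

\subsection{Dimensions $d=2$ and $d=3$}

By Euler's relation, $f_k-c_{d,k}f_m$ is constant. So we take $k=m$ and
$\xi=1$. We need the local effect more precisely than in \eqref{eq:Crude}. Let
$a\le T+3$, restrict $s$ to
$$
\mathcal S:=[a-\tfrac32a^{1/4},a-1]\cap[0,T),\qquad\text{and put}\qquad
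r:=\exp(-a+2a^{1/4}),
$$
so that $R/r$ is negligible.

A configuration outside the exceptional set of Lemma \ref{lem:Local} is
\emph{clean} if the following holds for the distinguished pairs of both $B$ and
$B'$: no $t$ with $\eta\le|t-\hat t|\le2r$ is a maximizer for a direction within
angle $3\ph$ of $u$. For $j=2$ we also require that the edge $F$ has duration
more than $r$. Only $Ca^{1/4}$ ranges are involved. By Lemma \ref{lem:Shallow},
these requirements therefore fail on $\bQ_s$-mass at most $Ca^{j-3/2}$.

Let $I,I'$ be the $\eta$-neighbourhoods of the two ends of the inserted
excursion. In a clean configuration no regular pair of $B$ is affected, and each
regular affected pair of $B'$ has consecutive vertex times in $I$ and $I'$.

For $m=2$ and $j=1$, let $v_y$ be the point at signed angle $y$ from $u$ on the
great circle orthogonal to the inserted chord. Define, in terms of $B$,
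$$J:=\{y\in[-2\ph,2\ph]:|\tau(v_y)-\tau(u)|\le r\}.$$
Put $\Lambda:=|J|/(2\pi)$ if $m=2$, and $\Lambda:=1/2$ if $m=1$.

\begin{lemma}\label{lem:Sharp}
Let $h$ be a profile supported in $\mathcal S$, and let $\bar h(s)$ be its mean
over the scales of $g(s)$. Put $X:=X_j[h]$.
\begin{itemize}
\item[(i)] If $j=1$ then, as $a\to\infty$ and uniformly in $n$,
$$
\int_{\mathcal S}\int|X(B')-X(B)-\bar h(s)\Lambda|\dint\bQ_s\dint s
=o(a^{5/4-m}).
$$
\item[(ii)] If $j=m=2$, then $\bE[X^2]\le Ca^{5/4}$.
\end{itemize}
\end{lemma}
\begin{proof}
By \eqref{eq:Crude}, only clean configurations matter.

(i) By \eqref{eq:Match}, up to a negligible error $X(B')-X(B)$ is $\bar h(s)$
times the total external angle of the edges from $I$ to $I'$. If $m=1$, then $F'$
is the only such edge by Lemma \ref{lem:Graph}, and $\gamma(F')=1/2$.

Let $m=2$, and regard $(v_y)$ as the equator. On the meridian through $v_y$ there
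is, by continuity, a direction $v'_y$ in which the maxima of $B'$ over $I$ and
over $I'$ agree. Apply Lemma \ref{lem:Graph} to the hull of these two parts. It
shows that $v'_y$ is unique, lies within $C\rho^{40}$ of $v_y$, and describes a
$C\rho^{40}$-Lipschitz graph. Up to a negligible error the total external angle
is therefore $|J'|/(2\pi)$, where $J'$ consists of those $y\in[-2\ph,2\ph]$ for
which the common value is the overall maximum.

For fixed $y$, the direction $v_y$ is independent of $B$, so its pair satisfies
(R2) outside negligible probability. By (G1), each maximizer of $B'$ for $v'_y$
then lies within $r/2$ of $\tau(v_y)$. Hence $y\in J'$ implies $y\in J$.
Conversely, if $y\in J$, these maximizers lie within $2r$ of $t_*$, and thus in
$I\cup I'$, so that $y\in J'$. Integration over $y$ proves (i).

(ii) By \eqref{eq:IBP}, it suffices to show that $X(B')-X(B)\le C$. The edge part
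of $X$ changes by at most $Ca^{1/4-1+\beta}$. In view of \eqref{eq:Match}, it
remains to see that at most two $a$-facets of $B'$ are affected. All of them are
regular, by (G2).

Take one, with normal $u_1$. Let $e'$ be its normalized chord from $I$ to $I'$,
and $e$ its other normalized chord, directed towards the third vertex. The normal
$u_2$ of any other one satisfies $|\lan u_2,e'\ran|\le\rho^{40}$ and
$\lan u_2,e\ran\le\rho^{40}$, by (G1). Its projection onto $u_1^\perp$ has length
at least $\rho^2/2$, by \eqref{eq:Sep}. Together with (R1), this determines the
direction of that projection up to an angle $\rho^{30}$. Three such normals would
thus span a spherical triangle with three tiny angles, which is impossible.
\end{proof}

\begin{lemma}\label{lem:LLN}
Let $m=2$, and let $\Theta(B)$ be the mean of $\Lambda$ over $u$ and the
direction of the inserted chord. Then $\bE[(a\Theta-1)^2]\to0$ as $a\to\infty$,
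uniformly in $n$ with $a\le T+3$.
\end{lemma}
\begin{proof}
Let $A$ be a geodesic arc of length $y\le2\ph$, and let $U$ be the indicator that
the maximizers for its ends differ by at most $r$. Let $W$ be either $1$ or the
same indicator for a second such arc at distance at least $a^{-1/4}$ from $A$. We
claim that
\begin{equation}\label{eq:Arc}
\bE[UW]=e^{-ay/\pi}\,\bE[W]+O(a^{-1/5}).
\end{equation}
This suffices. Indeed, $\frac a\pi\int_0^{2\ph}e^{-ay/\pi}\dint y\to1$ and
$a\ph=a^\eps$, while two independent uniformly placed arcs are closer than
$a^{-1/4}$ with probability $O(a^{-1/2})$. So the first two moments of $a\Theta$
tend to $1$.

Project the walk onto the plane of $A$, and call the edges with normal in $A$
\emph{crossings}. The expected number of crossings with gap $g$ is $y/(\pi g)$.
Let $U_s$ be the product of $1-w_s(F)$ over all crossings, and
$s_0:=\log(1/r)$.

First, $U=U_{s_0}$ outside probability $O(a^{-1/2})$. With that exception, no
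crossing has a scale within $(\log a)^2$ of $s_0$, and the crossings of larger
scale have total duration at most $r$. If there is no other crossing, then
$U=U_{s_0}=1$. If there is one, then $U_{s_0}=0$. Its chord is much longer than
$a\sqrt r$ by (R1), and all crossings are nearly parallel, so (G1) forces $U=0$.

Put $p(s):=\bE[U_sW]$. The planar case of Lemma \ref{lem:Palm}, with the
independent third coordinate carried along, gives
$$
p'(s)=-\frac1\pi\int_A\bE_{u,s}[U_s^\circ(B')W(B')]\dint u.
$$
Here $\bE_{u,s}$ refers to the planar insertion conditioned on its normal $u$,
and $U_s^\circ$ omits the inserted edge. For $\sqrt a\le s\le s_0$ work at level
$a'=\lceil s\rceil+2$, with the corresponding $\rho$ and $R$. By rotation
invariance, the planar configuration is clean outside probability $O(a^{-1/4})$,
for each $u$ and on average over each unit interval of $s$. The proofs of Lemmas
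\ref{lem:Local} and \ref{lem:Sharp} then give a partner to every $a'$-edge of
either walk, apart from the inserted one.

Outside probability $O(\ph)$, the walk $B$ has no $(a'+1)$-edge with normal
within $\rho$ of an end of $A$. With the same exception, it has no edge with
normal within $\rho$ of $A$ and gap in $[g(s)/2,2g(s)]$. In this situation
$U_s^\circ(B')=U_s(B)$.

Also $W(B')=W(B)$ outside negligible probability. Indeed, by Lemma
\ref{lem:Wedge} the maximizers for the ends of the second arc are farther than
$e^{-a'/2}>r$ from $t_*$. Their $R$-neighbourhoods are translated rigidly, and by
(R2) all other times are too deep to compete.

Hence $p'=-(y/\pi)(p+O(a^{-1/4}))$ on average over unit intervals. Together with
$p(\sqrt a)=\bE[W]+O(\ph\sqrt a)$ and $y(a-s_0)=O(a^{-1/2})$, this gives
\eqref{eq:Arc}.
\end{proof}

It remains to add up the local effects. Let $h(s):=(1-s/T)^{m-j}$. Fix a large
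$a_0$, and put $a_{l+1}:=\min(a_l+a_l^{1/4},T)$ until $T$ is reached. Let $h_l$
be the product of $h$ with the trapezoid of slopes $\pm1$ and height at most $1$
over $[a_l+(\log a_l)^2,a_{l+1}]$. Write $V_l:=X_j[h_l]$ and
$\Sigma_l:=\sum_{i<l}V_i$, and treat $V_l$ at level $a=a_{l+1}+1$.

By Lemma \ref{lem:L2}, the second moment of $X_j[h]-\sum V_l$ is $o(T)$, $O(1)$
and $o(T^2)$ for $(m,j)=(1,1)$, $(2,1)$ and $(2,2)$, respectively. For $s$ in the
support of $h_l$, affected faces have weight zero in $\Sigma_l$. So, by
\eqref{eq:Match},
\begin{equation}\label{eq:Past}
\Sigma_l(B')-\Sigma_l(B)\text{ is negligible outside negligible mass.}
\end{equation}
By \eqref{eq:IBP}, the terms $\bE[V_l\Sigma_l]$ are then negligible, and their
sum is $O(1)$. For $j=m=2$, Lemma \ref{lem:Sharp}(ii) now gives
\begin{equation}\label{eq:Second}
\bE[X_2[1]^2]=O(T^2).
\end{equation}

Let $j=1$. Put $\sigma_l^2:=\frac12\int h_l\bar h_l$ if $m=1$, and
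$\sigma_l^2:=a^{-1}\int h_l\bar h_l$ if $m=2$. Then
$$
\sigma^2:=\sum_l\sigma_l^2\sim\begin{cases}T/2,&m=1,\\ \log T,&m=2.\end{cases}
$$
Let $|\lambda|\le1$ and $W_l:=\exp(\mathrm i\lambda\Sigma_l)$. Apply
\eqref{eq:IBP} to $W_l$ and to $W_lV_l$. With \eqref{eq:Past} and Lemmas
\ref{lem:Sharp}(i) and \ref{lem:LLN}, we obtain
$$
\bE[W_lV_l]=O(|\lambda|a^{-2}),\qquad
\bE[W_lV_l^2]=\sigma_l^2\,\bE[W_l]+o(a^{5/4-m}).
$$
The case $\lambda=0$ shows that $\bV[X_1[h]]\sim\sigma^2$. Applying
\eqref{eq:IBP} and \eqref{eq:Crude} to $V_l$ and then to $V_l^3$ gives
$\bE[V_l^4]\le Ca^{2(5/4-m+\beta)}$. Taylor's formula therefore yields
$$
\bE[W_{l+1}]=\Big(1-\frac{\lambda^2\sigma_l^2}2\Big)\bE[W_l]
+O(|\lambda|a^{-2})+\lambda^2o(a^{5/4-m})
+O\big(|\lambda|^3a^{\frac32(5/4-m+\beta)}\big).
$$
Take $\lambda=t/\sigma$ with $t$ fixed. The error terms sum to $o(1)$, and
$\max_l\sigma_l/\sigma\to0$. So the characteristic function of $X_1[h]/\sigma$
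tends to $e^{-t^2/2}$.

Finally, \eqref{eq:Dec} reads
$$
f_1(K_n)=2T+2X_1[1]\quad(d=2),\qquad
f_2(K_n)=2T^2+4TX_1[1-s/T]+2X_2[1]\quad(d=3).
$$
By \eqref{eq:Second}, the variances are asymptotic to $2T$ and $16T^2\log T$, and
both limit laws are normal. Since $T\sim\log n$, Theorem \ref{thm:Main} is
proved.\hfill$\Box$

\begin{proof}[Proof of Corollary \ref{cor:Plane}]
After a linear map, the steps have the identity as covariance matrix. By the
strong approximation theorem for steps with an exponential moment
\cite{Zaitsev}, the walk can be coupled with a Gaussian one so that, with
probability at least $1-1/n$, their first $n$ positions differ by $O(\log n)$. At
level $a=T-(\log T)^2$ this implies \eqref{eq:Dist} for the identical
correspondence.

Let $N_*$ be the number of regular edges of the Gaussian hull if the coupling
succeeds and (G1) holds, and let $N_*:=0$ otherwise. By Lemma \ref{lem:Stable},
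$N_*\le\min(N_n,f_1(K_n))$. By Lemmas \ref{lem:Palm} and \ref{lem:Good},
$\bE[N_*]\ge2T-C(\log T)^2$. Baxter's formula gives
$\bE[N_n]=\bE[f_1(K_n)]=2T$. Hence $\bE|N_n-f_1(K_n)|\le C(\log T)^2=o(\sqrt T)$,
and Theorem \ref{thm:Main} applies.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BT} I.~B\'ar\'any and C.~Th\"ale: Intrinsic volumes and Gaussian
polytopes: the missing piece of the jigsaw. Doc. Math. 22 (2017);
arXiv:1606.07945.
\bibitem{BV} I.~B\'ar\'any and V.~Vu: Central limit theorems for Gaussian
polytopes. Ann. Probab. 35 (2007).
\bibitem{BNB} O.~Barndorff-Nielsen and G.~Baxter: Combinatorial lemmas in higher
dimensions. Trans. Amer. Math. Soc. 108 (1963).
\bibitem{Baxter} G.~Baxter: A combinatorial lemma for complex numbers. Ann. Math.
Statist. 32 (1961).
\bibitem{GR} L.~Goldstein and Y.~Rinott: Multivariate normal approximations by
Stein's method and size bias couplings. J. Appl. Probab. 33 (1996).
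\bibitem{HT} D.~Hug and C.~Th\"ale: Splitting tessellations in spherical spaces.
Electron. J. Probab. 24 (2019).
\bibitem{KVZ} Z.~Kabluchko, V.~Vysotsky and D.~Zaporozhets: Convex hulls of
random walks: expected number of faces and face probabilities. Adv. Math. 320
(2017).
\bibitem{McM} P.~McMullen: Non-linear angle-sum relations for polyhedral cones
and polytopes. Math. Proc. Cambridge Philos. Soc. 78 (1975).
\bibitem{Reitzner} M.~Reitzner: Central limit theorems for random polytopes.
Probab. Theory Related Fields 133 (2005).
\bibitem{ST} T.~Schreiber and C.~Th\"ale: Limit theorems for iteration stable
tessellations. Ann. Probab. 41 (2013).
\bibitem{SS} T.~L.~Snyder and J.~M.~Steele: Convex hulls of random walks. Proc.
Amer. Math. Soc. 117 (1993).
\bibitem{SA} E.~Sparre Andersen: On the fluctuations of sums of random variables
II. Math. Scand. 2 (1954).
\bibitem{Steele} J.~M.~Steele: The Bohnenblust--Spitzer algorithm and its
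applications. J. Comput. Appl. Math. 142 (2002).
\bibitem{VZ} V.~Vysotsky and D.~Zaporozhets: Convex hulls of multidimensional
random walks. Trans. Amer. Math. Soc. 370 (2018).
\bibitem{WX} A.~R.~Wade and C.~Xu: Convex hulls of random walks and their scaling
limits. Stochastic Process. Appl. 125 (2015).
\bibitem{Zaitsev} A.~Yu.~Zaitsev: Multidimensional version of the results of
Koml\'os, Major and Tusn\'ady for vectors with finite exponential moments. ESAIM
Probab. Statist. 2 (1998).
\end{thebibliography}
\end{document}
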